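\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}

\begin{document}

\title[The innovation problem for diffusions]
{On the innovation problem for partially observable diffusions
with H\"older and with growing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the innovation process of a nondegenerate partially
observable diffusion need not generate the filtration of the
observations. In our example the signal and the observation are
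one-dimensional and the diffusion matrix is the identity. The drift is
bounded, independent of time, and H\"older continuous of every order
less than one. The order cannot be raised to one: we prove that the two
filtrations coincide for Lipschitz coefficients, even if the drifts
grow linearly and the signal is degenerate.
\end{abstract}

\maketitle

\section{Introduction}

We consider diffusion processes $z_t=(x_t,y_t)$ of which only the second
component is observed. It satisfies $dy_t=B_t\,dt+dv_t$, where $v$ is a
Wiener process. If $\beta_t$ is the conditional expectation of $B_t$
given the past of $y$, then
$$
\nu_t=y_t-\int_0^t\beta_s\,ds
$$
is again a Wiener process. It is called the innovation process, and it
drives the equations of nonlinear filtering \cite{FKK}. The
\emph{innovation problem}, which goes back to Frost and Kailath
\cite{FK}, asks whether the observations can be recovered from $\nu$.

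Our starting point is Krylov's paper \cite{Kr1}. It solves parabolic
equations with rough, linearly growing lower-order coefficients in
$W^1_p$ and names filtering as a main motivation. The application to the
Kalman--Bucy filter is made in \cite{Kr2}; for recent results in weighted
spaces see \cite{SZY}. These works describe the conditional distribution
of $x_t$ as a function of the space variable. The innovation problem
concerns its dependence on the observations. It is one of the
traditional applications of SPDEs to filtering (see the introduction of
\cite{Kr3}).

The known positive answers either exclude feedback from the observations
or require it to be regular. Clark \cite{Cl} and Allinger and Mitter
\cite{AM} treated $B$ independent of $v$, bounded in the first paper and
square integrable in the second. Krylov \cite{Kr79} treated
nondegenerate diffusions with sufficiently smooth coefficients. For
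conditionally Gaussian processes see \cite[Chapter 12]{LS}, for other
signals influenced by the observations see \cite{HL}, and for a survey
see \cite{He}.

The negative answers known to us come from equations without strong
solutions. In Tsirelson's example \cite{Ts} the drift depends on the
past of $y$; its consequences for filtering are discussed in \cite{Be}.
The recent Markov examples of \cite{HR} and \cite{LZ} have
distributional or unbounded drifts. In these examples $\nu=v$, and the
defect lies in the system itself. By the theorems of Zvonkin \cite{Zv}
and Veretennikov \cite{Ve}, such a defect is impossible when the
diffusion matrix is the identity and the drift is bounded and Borel. One
might therefore expect the noise to settle the innovation problem for
these systems as well.

Our main result is that it does not. For a large constant $\kappa$ let
\begin{equation}\label{h}
h(y)=1+\sum_{i=1}^\infty i^{\kappa}4^{-i}\sin(4^iy).
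\end{equation}
This bounded function is Lipschitz continuous up to a power of a
logarithm. We prove that for the system
\begin{equation}\label{ex}
dx_t=dw_t,\qquad dy_t=h(y_t)\sin x_t\,dt+dv_t,\qquad x_0=y_0=0,
\end{equation}
with independent one-dimensional Wiener processes $w$ and $v$, the
innovation process loses information on every time interval. The same
happens with any nontrivial bounded It\^o process independent of $v$ in
place of $\sin x_t$. To our knowledge, \eqref{ex} is the first
counterexample among nondegenerate diffusions with bounded coefficients.

We also give a positive answer for Lipschitz coefficients, so that the
threshold in the H\"older scale is exactly one. For bounded coefficients
this is close to what follows from uniqueness theorems such as those of
\cite{KX}. Our version allows linearly growing drifts, as in \cite{Kr1}
and \cite{Kr2}, and contains the Kalman--Bucy model and the theorem of
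\cite{AM}.

The idea of the counterexample is to compare two observation paths with
almost the same innovation. Their difference $u$ is roughly the integral
of the difference of the two filters, and the latter is driven by
$[h(y)-h(y-u)]\,d\nu$. When $|u|$ is of order $4^{-j}$, averaging in $y$
leads to the linear equation $\ddot u=L_ju\dot W$, with a white noise
$\dot W$ and a large constant $L_j$. Its solutions grow exponentially at
a rate of order $L_j^{2/3}$. The times needed to cross the scales are
summable, so that arbitrarily small perturbations become macroscopic.

Several ingredients are borrowed. The linear equation is that of
\cite{FL}, and its growth is an instance of Furstenberg's phenomenon
\cite{Fu}. We quantify it by a homogeneous Lyapunov function in the
manner of \cite{Kh}. The oscillating terms are removed by a
transformation as in \cite{Zv} and by a perturbed test function as in
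\cite{PSV}. Barlow \cite{Ba} used a nowhere differentiable coefficient
to destroy pathwise uniqueness, and \cite{HR} destroys it just below the
Zvonkin--Veretennikov threshold by a different construction.

Section \ref{s2} describes the model and Section \ref{s3} states the
results. Section \ref{s4} contains two auxiliary lemmas. The
counterexample, Theorem \ref{t1}, is proved in Section \ref{s5}, and the
positive result, Theorem \ref{t2}, in Section \ref{s6}.

\section{Setting of the problem}\label{s2}

Let $(\Omega,\cF,P)$ be a complete probability space with a filtration
$\cF_t$, and let $(w,v)$ be a finite-dimensional Wiener process relative
to it. Let $\xi$ be an $\cF_0$-measurable random element of a Polish
space. It represents any part of the signal that is independent of
$(w,v)$, and it may be a whole path. We consider a solution
$z_t=(x_t,y_t)$ of
\begin{equation}\label{sys}
\begin{split}
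dx_t&=b(t,\xi,z_t)\,dt+\sigma(t,\xi,z_t)\,dw_t+\theta(t,\xi,z_t)\,dv_t,\\
dy_t&=B(t,\xi,z_t)\,dt+dv_t .
\end{split}
\end{equation}
The coefficients are Borel, $x_0$ is a Borel function of $\xi$, and
$y_0=0$. The component $x$ may be absent. Our assumptions will imply that
$E\int_0^T|B(t,\xi,z_t)|^2dt<\infty$ for all finite $T$.

For a process $y$ we denote by $\cF^y_t$ the completion of the
$\sigma$-field generated by $y_s$, $s\le t$. Let $\beta_t$ be a version
of $E\{B(t,\xi,z_t)\mid\cF^y_t\}$ given by a progressively measurable
functional of the path of $y$, and define $\nu$ by
\begin{equation}\label{inn}
dy_t=\beta_t\,dt+d\nu_t,\qquad\nu_0=0 .
\end{equation}
Then $\nu$ is a Wiener process relative to $\cF^y_t$ (see \cite{FKK} or
\cite[Chapter 7]{LS}). In particular $\cF^\nu_t\subset\cF^y_t$.

\begin{definition}
The system has the \emph{innovation property} if $\cF^y_t=\cF^\nu_t$ for
all $t\ge0$.
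\end{definition}

The increments of $\nu$ after time $t$ are independent of $\cF^y_t$.
Therefore, for $0\le S<T$,
\begin{equation}\label{adapt}
\cF^y_T\subset\cF^y_S\vee\cF^\nu_\infty\quad\Longrightarrow\quad
\cF^y_t=\cF^y_S\vee\cF^\nu_t\quad\text{for }t\in[S,T].
\end{equation}

\section{Main results}\label{s3}

We fix a constant $K\ge1$. The first result concerns the scalar equation
\begin{equation}\label{obs}
dy_t=g_t\,h(y_t)\,dt+dv_t,\qquad y_0=0,
\end{equation}
where $h$ is given by \eqref{h}. Splitting the series at the index $i$
for which $4^{-i}$ is comparable to $|u|$, one sees that
$$
|h(y)-h(y-u)|\le N(\kappa)|u|\ln^{\kappa+1}(1/|u|),\qquad 0<|u|\le1/2 .
$$
Thus $h$ is H\"older continuous of every order less than one.

\begin{assumption}\label{a1}
The processes $g_t=g(t,\xi)$ and $\alpha_t=\alpha(t,\xi)$ are real
valued, jointly Borel, and bounded by $K$. They are adapted to a
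filtration contained in $\sigma(\xi)$, relative to which
$g_t-\int_0^t\alpha_s\,ds$ is a c\`adl\`ag martingale.
\end{assumption}

By \cite{Zv}, applied for fixed $\xi$, equation \eqref{obs} has a unique
strong solution.

\begin{theorem}\label{t1}
There is an absolute constant $\kappa_0$ with the following property.
Let $\kappa\ge\kappa_0$, let Assumption \ref{a1} hold, and let $y$ solve
\eqref{obs}. If $0\le S<T$ and $g_S$ is not almost surely constant, then
$$
\cF^y_T\not\subset\cF^y_S\vee\cF^\nu_\infty .
$$
\end{theorem}

In words, the observations on $[S,T]$ are not determined by all earlier
observations together with the entire innovation process.

\begin{corollary}\label{c1}
Let $\kappa\ge\kappa_0$. System \eqref{ex} has a unique strong solution,
and $\cF^\nu_t\ne\cF^y_t$ for every $t>0$.
\end{corollary}

Indeed, take the path of $w$ as $\xi$, put $g_t=\sin w_t$ and
$\alpha_t=-g_t/2$, and apply Theorem \ref{t1} with $S=t/2$ and $T=t$.

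\begin{remark}
The coefficients of \eqref{ex} are infinitely differentiable in $x$, so
the failure is not caused by any roughness in the signal variable.
Assumption \ref{a1} also covers bounded functions of finite-state Markov
chains, as well as a constant signal $g=\pm1$ taking each value with
probability $1/2$. In the last case the observation and the filter
$m_t=E\{g\mid\cF^y_t\}$ form a solution of
$$
dy_t=h(y_t)m_t\,dt+d\nu_t,\qquad dm_t=(1-m_t^2)h(y_t)\,d\nu_t ,
$$
and this solution is not strong.
\end{remark}

\begin{remark}
The example can be written in the classical form with correlated noises,
where no coefficient depends on $y$. Take the pair \eqref{ex} as a
two-dimensional signal $(x^1,x^2)$, and observe it through the sensor
function $h(x^2)\sin x^1$ with the noise $v$.
\end{remark}

We now return to the general system \eqref{sys}.

\begin{assumption}\label{a2}
The coefficients $b,\sigma,\theta,B$ are Lipschitz continuous in $z$
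with constant $K$, we have $|\theta|\le K$, and for all finite $T$
$$
E|x_0|^2+E\int_0^T(|b|^2+|\sigma|^2+|B|^2)(t,\xi,0)\,dt<\infty .
$$
\end{assumption}

\begin{assumption}\label{a3}
The matrix $\sigma$ is the identity, $\theta=0$, and $E|x_0|^2<\infty$.
The drifts satisfy $|b|+|B|\le K(1+|z|)$ and are Lipschitz continuous in
$y$ with constant $K$.
\end{assumption}

Assumption \ref{a2} requires no nondegeneracy of the signal. Assumption
\ref{a3} requires no regularity in $x$.

\begin{theorem}\label{t2}
If Assumption \ref{a2} or Assumption \ref{a3} holds, then system
\eqref{sys} has the innovation property.
\end{theorem}

\begin{remark}
By Theorem \ref{t2}, both \eqref{ex} and \eqref{obs} have the innovation
property when $h$ is replaced by any Lipschitz function. By Corollary
\ref{c1}, Lipschitz continuity in $y$ cannot be weakened to H\"older
continuity of any order less than one in either assumption. We do not
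determine the exact logarithmic threshold, and we make no attempt to
minimize $\kappa_0$.
\end{remark}

\section{The Bayes formula and a Lyapunov function}\label{s4}

The first lemma is a form of the Kallianpur--Striebel formula. It applies
under each of our three assumptions. Put $\phi=b$ under Assumption
\ref{a3} and $\phi=0$ otherwise.

Fix a finite $T$. Let $(\Omega',P')$ be the space of paths on $[0,T]$
with the law of $y$. Let $(\Omega'',P'')$ carry a copy of $\xi$ and an
independent Wiener process, again denoted by $\xi$ and $w$. We write
$E'$ and $E''$ for integration over the two factors and put
$Q=P'\times P''$. On the product space define $X$ by
\begin{equation}\label{X}
dX_t=(b-\sigma\phi-\theta B)\,dt+\sigma\,dw_t+\theta\,dy_t,
\qquad X_0=x_0,
\end{equation}
with the coefficients evaluated at $(t,\xi,X_t,y_t)$. Under Assumption
\ref{a2} they are locally Lipschitz and grow at most linearly. Under
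Assumption \ref{a3} we have $X=x_0+w$, and in \eqref{obs} there is no
$X$ at all. In every case $X$ is uniquely defined and does not explode.
Set
\begin{equation}\label{p}
p_t=\exp\Big(\int_0^t\phi\,dw+\int_0^t(B-\beta)\,d\nu
-\frac12\int_0^t(|\phi|^2+|B-\beta|^2)\,ds\Big).
\end{equation}

\begin{lemma}\label{l1}
The process $p_t$ is a $Q$-martingale. For $t\le T$ and every Borel $f$
such that $f(\xi,z_t)$ is nonnegative or integrable, we have (a.s.)
$$
E\{f(\xi,z_t)\mid\cF^y_t\}=E''[f(\xi,X_t,y_t)p_t].
$$
In particular, $E''p_t=1$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the product of the Wiener measure and $P''$, and solve
\eqref{X} under $Q_0$. Let $\Lambda_t$ be given by \eqref{p} with $y$ in
place of $\nu$ and $0$ in place of $\beta$.

The integral of $|\phi|^2+|B|^2$ over $[0,T]$ is finite both under $Q_0$
and for the original system. Stop the original system when this integral
reaches $n$ and apply Girsanov's theorem. Up to that time,
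$w+\int\phi\,dt$ and $y$ become Wiener processes independent of $\xi$,
and $x$ solves \eqref{X} driven by them. Letting $n\to\infty$, we see
that $(\xi,x,y)$ has the same law as $(\xi,X,y)$ under $\Lambda_TQ_0$.

In particular, $P'$ is equivalent to the Wiener measure. By \eqref{inn}
and \cite[Chapter 7]{LS}, its density is
$$
\Lambda'_T=\exp\Big(\int_0^T\beta\,dy-\frac12\int_0^T|\beta|^2dt\Big).
$$
Hence $Q=\Lambda'_TQ_0$ and
$\Lambda_TQ_0=(\Lambda_T/\Lambda'_T)Q=p_TQ$. Thus the positive local
martingale $p$ has mean one and is a martingale. The law of $y$ is the
same under $p_TQ$ and under $Q$, so the formula follows from Fubini's
theorem.
\end{proof}

The second lemma expresses the exponential growth of the solutions of
$d\zeta=\eta\,dt$, $d\eta=2\zeta\,dW$ in a form that survives
perturbations.

\begin{lemma}\label{l2}
There exist absolute constants $\gamma,c,\varepsilon\in(0,1)$ and smooth
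functions $\Phi>0$ and $\Theta$ on $\bR^2\setminus\{0\}$, positively
homogeneous of degree $-\gamma$, with the following property. Let
$Z=(\zeta,\eta)\ne0$ and $R\in\bR$, and let
$\mathsf b,\mathsf s\in\bR^2$ satisfy
\begin{equation}\label{close}
|\mathsf b-(\eta,0)|\le\varepsilon|Z|,\qquad
|\mathsf s-(0,2R\zeta)|\le\varepsilon(1+|R|)|Z| .
\end{equation}
Then at the point $Z$
\begin{equation}\label{lyap}
\mathsf b^iD_i\Phi+\tfrac12\mathsf s^i\mathsf s^kD_{ik}\Phi
\le-3c\Phi+(R^2-1)\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\cL=\eta D_\zeta+2\zeta^2D^2_\eta$ and
$$
q=\zeta+\eta,\qquad \Psi_0=\tfrac12\ln(\zeta^2+q^2),\qquad
f=\frac{q^2-\zeta^2}{\zeta^2+q^2}.
$$
We have $\eta D_\zeta\Psi_0=f$ and $D^2_\eta\Psi_0=-f/(\zeta^2+q^2)$.
Therefore
$$
\cL\Psi_0=f\Big(1-\frac{2\zeta^2}{\zeta^2+q^2}\Big)=f^2 .
$$
Next, $D_\eta f=4\zeta^2q/(\zeta^2+q^2)^2$. At the points where $f=0$
this gives $\cL(f^2)=4\zeta^2(D_\eta f)^2=4$.

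Both $f^2$ and $\cL(f^2)$ are continuous and homogeneous of degree zero.
By compactness of the unit circle, for a small $a>0$ the function
$\Psi=\Psi_0+af^2$ satisfies $\inf\cL\Psi>0$. Put
$\Phi=e^{-\gamma\Psi}$. Since $\zeta D_\eta\Psi$ is bounded, for a small
$\gamma>0$ and some $c\in(0,1)$ we get
$$
\cL\Phi=\gamma\Phi\big(-\cL\Psi+2\gamma\zeta^2(D_\eta\Psi)^2\big)
\le-4c\Phi .
$$

By homogeneity, $|Z||D\Phi|+|Z|^2|D^2\Phi|$ is at most a constant
multiple of $\Phi$. Hence there is an absolute constant $N_0$ such that,
for every $\varepsilon\in(0,1)$, condition \eqref{close} bounds the
left-hand side of \eqref{lyap} by
$$
\eta D_\zeta\Phi+2R^2\zeta^2D^2_\eta\Phi+N_0\varepsilon(1+R^2)\Phi
=\cL\Phi+2N_0\varepsilon\Phi+(R^2-1)\Theta,
$$
where $\Theta=2\zeta^2D^2_\eta\Phi+N_0\varepsilon\Phi$. It remains to
choose $\varepsilon$ so that $2N_0\varepsilon\le c$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

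We take $\gamma,c,\varepsilon$ from Lemma \ref{l2}, put
$\kappa_0=10+6/\gamma$, and fix $\kappa\ge\kappa_0$. Throughout this
section we assume, for a contradiction, that
$\cF^y_T\subset\cF^y_S\vee\cF^\nu_\infty$.

We start with the filtering equations. By Lemma \ref{l1}, the processes
$$
m_t=E''[g_tp_t],\qquad V_t=E''[g_t^2p_t]-m_t^2,\qquad
A_t=E''[\alpha_tp_t]
$$
are the conditional mean and variance of $g_t$ and the conditional mean
of $\alpha_t$. They are bounded, and $m$ and $V$ are right continuous by
dominated convergence. We have $\beta=h(y)m$ and
\begin{equation}\label{filt}
\begin{gathered}
dy=h(y)m\,dt+d\nu,\qquad dm=A\,dt+Vh(y)\,d\nu,\\
dp=p\,(g-m)h(y)\,d\nu .
\end{gathered}
\end{equation}
The first and third equations are \eqref{inn} and \eqref{p}. The second
is the equation of \cite{FKK} (see also \cite[Theorem 8.1]{LS}); it
results from applying $E''$ to the product formula for $g_tp_t$.

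Since $p_S>0$ and $g_S$ is not constant, $V_S>0$ (a.s.). Also $h(0)=1$,
and $y_S$ belongs to any neighborhood of zero with positive probability.
Hence there is a constant $V_*>0$ such that
$$
P\big(|h(y_S)-1|+|V_S/V_*-1|<\varepsilon/4\big)>0 .
$$

We now move the origin of time to $S$, write $T$ for $T-S$, and subtract
a constant from $\nu$ so that $\nu_0=0$. Let $Y$ be the path of $y$
before the new origin. It is independent of $\nu$. By right continuity,
the stopping time
$$
\chi=\inf\{t\ge0:|h(y_t)-1|+|V_t/V_*-1|>\varepsilon/4\}
$$
satisfies $P(\chi>0)>0$.

By \eqref{adapt}, on $[0,T]$ the processes $y,m,V,A$ are nonanticipating
functionals of $(Y,\nu)$, and $p$ is such a functional of $(\xi,Y,\nu)$.
For a large integer $n$ put
$$
s=n16^{-n},\qquad k_t=2\cdot4^{-n}\min(t/s,1).
$$
Let $\bar y,\bar m,\bar V,\bar A,\bar p$ be the same functionals with
$\nu+k$ in place of $\nu$. By the Cameron--Martin theorem they are well
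defined. They have the same initial values as the unbarred processes and
satisfy the same relations, with $d\nu+dk$ in place of $d\nu$. Set
$$
u=y-\bar y,\quad \mu=m-\bar m,\quad \Delta=h(y)-h(\bar y),\quad
D_t=E''|p_t-\bar p_t| .
$$

We have $\int_0^\infty|\dot k|^2dt=4/n$. Hence the law of $(Y,\nu+k)$
converges to that of $(Y,\nu)$ in total variation, while $k\to0$
uniformly. A Borel map into $C([0,T],\bR^2)$ is a limit in probability
of continuous maps. It follows that
\begin{equation}\label{conv}
\sup_{t\le T}(|u_t|+|\mu_t|)\to0\quad\text{in probability as }
n\to\infty .
\end{equation}
Our goal is to contradict \eqref{conv}.

Below, $j$ is a large integer and $N$ denotes constants independent of
$j$ and $n$. The symbols $o(1)$ and $O(j^{-\infty})$ denote quantities
that tend to zero as $j\to\infty$, the latter faster than any power of
$j$. Their bounds are deterministic and uniform in all other variables,
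including $n$. Put
$$
\rho=4^{-j},\qquad l=\lfloor j^{1/4}\rfloor,\qquad
L=L_j=\Big(\frac12\sum_{i=l}^{j-l}i^{2\kappa}\Big)^{1/2},
$$
$$
R(y)=L^{-1}\sum_{i=l}^{j-l}i^\kappa\cos(4^iy),\qquad
\lambda=\lambda_j=(V_*L_j/2)^{2/3}.
$$
The ratio $L_j/j^{\kappa+1/2}$ has a finite positive limit. Hence
$\lambda_j$ is of order $j^{(2\kappa+1)/3}$ and
$\lambda_j/\lambda_{j+1}\to1$. By the choice of $\kappa_0$,
\begin{equation}\label{lam}
\lambda_j^{-1}\le Nj^{-7-4/\gamma}.
\end{equation}

\begin{lemma}\label{l3}
(i) We have $|R|\le N\sqrt j$. If $|u|\le\rho$, then
$$
|h(y)-h(y-u)|\le N\sqrt j\,L\rho .
$$

(ii) If $|u|\le r$ and $\rho j^{-2/\gamma}\le r\le\rho$, then
$$
h(y)-h(y-u)=L\big(uR(y)+o(1)r\big).
$$

(iii) There are twice continuously differentiable functions $G$ and $H$
such that $G''=2(R^2-1)$, the Lipschitz constant of $h-H''$ is
$o(1)\lambda$, and
$$
|G|+|G'|+|H'|+|H''|=O(j^{-\infty}).
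$$
\end{lemma}

\begin{proof}
The $i$th term of \eqref{h} contributes at most
$i^\kappa\min(|u|,2\cdot4^{-i})$ to the difference $h(y)-h(y-u)$. For
$|u|\le\rho$ the sum of these bounds is at most $Nj^{\kappa+1}\rho$.
Together with $|R|\le j^{\kappa+1}/L$, this gives (i).

To prove (ii) we split the series into three groups.
\begin{itemize}
\item The terms with $i<l$ or $j-l<i\le j+l$ contribute at most
$Nlj^\kappa|u|=o(1)Lr$.
\item The terms with $i>j+l$ contribute at most
$Nj^\kappa4^{-l}\rho=O(j^{-\infty})r$.
\item By Taylor's formula, the remaining terms contribute $LuR(y)$ with
an error of at most $Nj^\kappa4^{j-l}u^2=O(j^{-\infty})r$.
\end{itemize}

For (iii), note that $R^2-1$ is a sum of at most $2j^2$ cosines with
bounded coefficients. Their frequencies are $2\cdot4^i$ and
$4^i\pm4^{i'}$ with $i>i'\ge l$, and all of them are at least $4^l$.
Integrating twice term by term gives $G$ with
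$|G|+|G'|\le Nj^24^{-l}$. Finally, take
$$
H(y)=-\sum_{i\ge l}i^\kappa4^{-3i}\sin(4^iy).
$$
Then $|H'|+|H''|\le Nl^\kappa4^{-l}$, and the Lipschitz constant of
$h-H''$ is at most $l^{\kappa+1}\le j^{(\kappa+1)/4}=o(1)\lambda$.
\end{proof}

We measure the distance between the two solutions at level $j$ by
$$
r_j(t)=|u_t|+|\mu_t|/\lambda_j,
$$
and introduce
$$
\tau_j=\inf\{t\in[s,T]:r_j(t)\ge4^{-j}\},\qquad
t_j=\sum_{i\ge j}\frac{i}{\lambda_i}\le\frac{Nj^2}{\lambda_j},
$$
where $\inf\emptyset=\infty$. We only consider $j$ so large that
$t_j<T$.

The drifts of $y$ and $\bar y$ are bounded, apart from the term $dk$.
Hence $|u_s|\ge2\cdot4^{-n}-Ns\ge4^{-n}$ for large $n$, and
\begin{equation}\label{start}
\tau_n=s\le t_n .
\end{equation}
We will show that $\tau_{j+1}\le t_{j+1}$ is very likely to be followed
by $\tau_j\le t_j$. First we check that the two conditional
distributions remain close to each other.

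\begin{lemma}\label{l4}
Let $\chi_j=\inf\{t\in[0,T]:D_t\ge\rho Lj^{-1-2/\gamma}\}$. Then for
$j\le n$
$$
P(\chi_j\le\tau_j\wedge t_j)\le Nj^{-2}.
$$
\end{lemma}

\begin{proof}
By \eqref{filt},
$$
d(p-\bar p)=\big[(p-\bar p)(g-m)h(y)+\bar p\,\psi\big]\,d\nu
-\bar p\,(g-\bar m)h(\bar y)\,dk,
$$
where $\psi=(g-m)h(y)-(g-\bar m)h(\bar y)$. The process $\psi$ is
bounded, and $|\psi|\le N(|\Delta|+|\mu|)$. For $s\le t<\tau_j$ we have
$|u|\le\rho$ and $|\mu|\le\lambda\rho$, so that Lemma \ref{l3}(i) gives
$|\psi|\le N\sqrt j\,L\rho$.

The linear equation for $\bar p$ has bounded coefficients and
$\int|dk|\le1$. Hence $E_Q\sup_{t\le T}\bar p_t^{\,2}\le N$. Doob's
inequality and Gronwall's lemma now yield
$$
E_Q\sup_{t\le\tau_j\wedge t_j}|p_t-\bar p_t|^2
\le N\big(s+jL^2\rho^2t_j+16^{-n}\big)\le Nj^3L^2\rho^2/\lambda .
$$
In the last step we used $s=n16^{-n}\le j\rho^2$.

The process $D$ is continuous and $\tau_j$ does not depend on
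$\omega''$, so the same bound holds for
$E'\sup_{t\le\tau_j\wedge t_j}D_t^2$. By Chebyshev's inequality and
\eqref{lam}, the probability in question is at most
$Nj^{5+4/\gamma}/\lambda\le Nj^{-2}$.
\end{proof}

Next we bring the equations for $u$ and $\mu$ to the form required by
Lemma \ref{l2}. With $H$ from Lemma \ref{l3}, define
$$
F=H(y)-H(\bar y),\qquad \zeta=u-2\bar mF,\qquad \eta=\mu/\lambda,
\qquad Z=(\zeta,\eta).
$$
Write $r=r_j$. Since $|\zeta-u|=O(j^{-\infty})|u|$, for large $j$ we
have $r/2\le|Z|\le2r$.

\begin{lemma}\label{l5}
Let $j$ be sufficiently large and $n>j$. For $t\in(s,T]$ write
$$
dZ=\lambda\mathsf b\,dt+\sqrt\lambda\,\mathsf s\,d\nu .
$$
Then $\mathsf b$ and $\mathsf s$ satisfy \eqref{close} with $R=R(y_t)$
whenever
\begin{equation}\label{win}
s<t<\chi\wedge\chi_j,\qquad \rho j^{-2/\gamma}\le r(t)\le\rho .
\end{equation}
\end{lemma}

\begin{proof}
For $t>s$ we have $dk=0$, and \eqref{filt} gives
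\begin{equation}\label{diff}
\begin{split}
du&=\big(h(y)\mu+\bar m\Delta\big)\,dt,\\
d\mu&=(A-\bar A)\,dt+\big(V\Delta+h(\bar y)(V-\bar V)\big)\,d\nu .
\end{split}
\end{equation}
By It\^o's formula,
$$
dF=\tfrac12[H''(y)-H''(\bar y)]\,dt+[H'(y)-H'(\bar y)]\,dy
+H'(\bar y)\,du .
$$
Under \eqref{win}, Lemma \ref{l3} shows that
$$
|F|+|H'(y)-H'(\bar y)|=O(j^{-\infty})r,\qquad
|du/dt|\le Nj^{1/2+2/\gamma}Lr .
$$
In particular $H'(\bar y)\,du/dt=O(j^{-\infty})r$. The It\^o
coefficients of $y$ and $\bar m$ are bounded. Hence the product formula
gives
$$
d(2\bar mF)=\bar m[H''(y)-H''(\bar y)]\,dt
+O(j^{-\infty})r\,dt+O(j^{-\infty})r\,d\nu .
$$
We subtract this from the equation for $u$ and use the Lipschitz
constant of $h-H''$. The result is
\begin{equation}\label{zeta}
d\zeta=\lambda\big(h(y)\eta+o(1)r\big)\,dt+O(j^{-\infty})r\,d\nu .
\end{equation}

Under \eqref{win} we also have
$|A-\bar A|+|V-\bar V|\le ND\le NLr/j$. Recall that
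$V_*L=2\lambda^{3/2}$. The second equation in \eqref{diff} and Lemma
\ref{l3}(ii) now give
\begin{equation}\label{eta}
d\eta=o(1)\lambda r\,dt
+2\sqrt\lambda\,\Big(\frac V{V_*}\,uR(y)+o(1)r\Big)\,d\nu .
\end{equation}
For $t<\chi$ both $|h(y)-1|$ and $|V/V_*-1|$ are at most
$\varepsilon/4$. Since $u=(1+o(1))\zeta$ and $r\le2|Z|$, equations
\eqref{zeta} and \eqref{eta} imply \eqref{close} for large $j$.
\end{proof}

The following estimate is the key step.

\begin{lemma}\label{l6}
For all sufficiently large $j$ and all $n>j$,
$$
P\big(\tau_{j+1}\le t_{j+1},\ \tau_j\wedge\chi>t_j\big)\le Nj^{-2}.
$$
\end{lemma}

\begin{proof}
Consider the event
$$
\Gamma=\{\tau_{j+1}\le t_{j+1},\
\tau_{j+1}<\tau_j\wedge\chi\wedge\chi_j\},
$$
which is determined at time $\tau_{j+1}$. For large $j$ we have
$r_j\ge r_{j+1}/2$. Hence $\rho/8\le r(\tau_{j+1})<\rho$ on $\Gamma$.
Define
$$
\tau=\inf\{t\ge\tau_{j+1}:r(t)\le\rho j^{-2/\gamma}\}
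\wedge\tau_j\wedge\chi\wedge\chi_j\wedge t_j .
$$
On $\Gamma$, condition \eqref{win} holds for $\tau_{j+1}<t<\tau$. All
differentials below are taken on this interval. By Lemmas \ref{l2} and
\ref{l5}, the drift of $\Phi(Z)$ is at most
\begin{equation}\label{d1}
-3c\lambda\Phi(Z)+\lambda(R^2(y)-1)\Theta(Z).
\end{equation}

The second term in \eqref{d1} is large but oscillates rapidly. To remove
it, put
$$
W=\Phi(Z)-\lambda G(y)\Theta(Z).
$$
By homogeneity, $|\Theta|\le N\Phi$. By \eqref{close} and the bound
$R^2\le Nj$, both It\^o coefficients of $\Theta(Z)$ are at most
$N\lambda j\Phi(Z)$ in absolute value. Since $G''=2(R^2-1)$ and
$|G|+|G'|=O(j^{-\infty})$, the drift of $G(y)\Theta(Z)$ equals
\begin{equation}\label{d2}
(R^2(y)-1)\Theta(Z)+O(j^{-\infty})\Phi(Z).
\end{equation}

By \eqref{d1} and \eqref{d2}, for large $j$ the drift of $W$ is at most
$-2c\lambda\Phi(Z)$. Moreover $\Phi(Z)/2\le W\le2\Phi(Z)$. Thus
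$e^{c\lambda(t-\tau_{j+1})}W_t$ is a positive local supermartingale on
$[\tau_{j+1},\tau]$. Since $\Phi(Z)$ is comparable to $r^{-\gamma}$ and
$r(\tau_{j+1})\ge\rho/8$, we obtain
\begin{equation}\label{super}
E\,I_\Gamma\,e^{c\lambda(\tau-\tau_{j+1})}
\big(\rho/r(\tau)\big)^\gamma\le N .
\end{equation}

Suppose that the event in the statement of the lemma occurs and that
$\chi_j>t_j$. Then $\Gamma$ occurs, and there are two possibilities.
\begin{itemize}
\item If $r(\tau)=\rho j^{-2/\gamma}$, the random variable in
\eqref{super} is at least $j^2$.
\item Otherwise $\tau=t_j$. Then $r(\tau)\le\rho$ and
$\lambda(\tau-\tau_{j+1})\ge\lambda(t_j-t_{j+1})=j$, so that the random
variable is at least $e^{cj}$.
\end{itemize}
By \eqref{super}, these cases have total probability at most $Nj^{-2}$.
The remaining case $\chi_j\le t_j<\tau_j$ is covered by Lemma \ref{l4}.
\end{proof}

\medskip
\textbf{Proof of Theorem \ref{t1}.}
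Put $a=P(\chi>0)>0$. Choose $j_0$ so large that Lemma \ref{l6} applies
for $j\ge j_0$ and, with the constant $N$ from that lemma,
$$
t_{j_0}<T,\qquad P(\chi>t_{j_0})\ge a/2,\qquad
N\sum_{j\ge j_0}j^{-2}\le a/4 .
$$
This choice does not depend on $n$.

Let $n>j_0$ be large, and suppose that $\chi>t_{j_0}$ and
$\tau_{j_0}>t_{j_0}$. By \eqref{start} there is a $j\in[j_0,n)$ such
that $\tau_{j+1}\le t_{j+1}$ and $\tau_j>t_j$. For this $j$ we also have
$\chi>t_j$. By Lemma \ref{l6}, this situation has probability at most
$a/4$. Therefore, for all large $n$,
$$
P\Big(\sup_{t\le T}\big(|u_t|+|\mu_t|/\lambda_{j_0}\big)
\ge4^{-j_0}\Big)\ge P(\tau_{j_0}\le t_{j_0})\ge a/4 .
$$
This contradicts \eqref{conv} and completes the proof.\qed

\section{Proof of Theorem \ref{t2}}\label{s6}

Fix a finite $T$. We use the coupling of Yamada and Watanabe (see
\cite[Section IV.1]{IW}). Let $(\Omega',P')$ now carry processes
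$(y,\bar y,\nu)$ such that both $(y,\nu)$ and $(\bar y,\nu)$ have the
law of the observation and its innovation, and $y,\bar y$ are
conditionally independent given $\nu$. Then $\nu$ is a Wiener process
relative to the filtration $\cG_t$ generated by $y$ and $\bar y$. If we
show that $y=\bar y$ (a.s.), then $y$ is a function of $\nu$, and the
theorem follows from \eqref{adapt} with $S=0$.

On $\Omega'\times\Omega''$ with $Q=P'\times P''$, construct $X$ and $p$
from $y$ by \eqref{X} and \eqref{p}. Construct $\bar X$ and $\bar p$
from $\bar y$ in the same way, using the same $\xi$ and $w$. A bar over
a coefficient means that it is evaluated at $(t,\xi,\bar X_t,\bar y_t)$,
and $\bar\beta$ is the functional $\beta$ evaluated at $\bar y$.

Lemma \ref{l1} applies to each copy. Hence $p$ and $\bar p$, being
positive local martingales of mean one in the joint filtration, are
martingales in it. Also
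$$
E''p_t=E''\bar p_t=1,\qquad \beta_t=E''[B_tp_t],\qquad
\bar\beta_t=E''[\bar B_t\bar p_t].
$$
Furthermore, the $\cG_t$-adapted process
$$
M_t=1+E''[|B_t|^2p_t]+E''[|\bar B_t|^2\bar p_t]
$$
is integrable on $[0,T]$ (a.s.) and dominates
$|\beta_t|^2+|\bar\beta_t|^2$. Put $\Gamma_t=\int_0^tM_s\,ds$ and
$$
\delta=(X-\bar X,\,y-\bar y),\qquad \ell=\ln(p/\bar p),\qquad
U=|\delta|^2+\ell .
$$
In this section $N$ denotes constants depending only on $K$ and the
dimensions.

\begin{lemma}\label{l7}
For almost every $t$ we have (a.s.)
$$
E''[|\delta_t|^2p_t]+|\beta_t-\bar\beta_t|^2\le NM_t\,E''[U_tp_t].
$$
\end{lemma}

\begin{proof}
Under Assumption \ref{a3} we have $X=\bar X$. Hence under either
assumption
\begin{equation}\label{lip}
|B-\bar B|+|\phi-\bar\phi|\le2K|\delta| .
\end{equation}
The inequality $\ln a\ge2(1-a^{-1/2})$ gives
$$
E''[\ell p]\ge2-2E''\sqrt{p\bar p}=E''(\sqrt p-\sqrt{\bar p})^2 .
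$$
Now apply $E''$ to the identity
$$
Bp-\bar B\bar p=(B\sqrt p+\bar B\sqrt{\bar p})(\sqrt p-\sqrt{\bar p})
+(B-\bar B)\sqrt{p\bar p} .
$$
By the Cauchy--Schwarz inequality and \eqref{lip},
$$
|\beta-\bar\beta|^2\le4M\,E''[\ell p]+NE''[|\delta|^2p].
$$
Since $E''[\ell p]\ge0$ and $M\ge1$, the assertion follows.
\end{proof}

\textbf{Proof of Theorem \ref{t2}.}
Let $\tilde P=p_TQ$, with expectation $\tilde E$, and put $C=B-\beta$
and $\bar C=\bar B-\bar\beta$. Under $\tilde P$ the processes
$$
\tilde w=w-\int_0^\cdot\phi\,dt,\qquad
\tilde v=\nu-\int_0^\cdot C\,dt
$$
are independent Wiener processes, and \eqref{p} gives
$$
d\ell=(\phi-\bar\phi)\,d\tilde w+(C-\bar C)\,d\tilde v
+\tfrac12\big(|\phi-\bar\phi|^2+|C-\bar C|^2\big)\,dt .
$$
We also have $d(y-\bar y)=(\beta-\bar\beta)\,dt$. Under Assumption
\ref{a3}, $X-\bar X=0$. Under Assumption \ref{a2}, equation \eqref{X}
gives
$$
d(X-\bar X)=\big[b-\bar b-\bar\theta(C-\bar C)\big]\,dt
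+(\sigma-\bar\sigma)\,d\tilde w+(\theta-\bar\theta)\,d\tilde v .
$$
By \eqref{lip}, $|C-\bar C|\le N|\delta|+|\beta-\bar\beta|$. Since
$\theta$ is bounded, in both cases the drift of $\delta$ is at most
$N(|\delta|+|\beta-\bar\be
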